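\documentclass[a4paper,12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath, amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Def}[Lemma]{Definition}

\def\R{{\mathbb R}}
\def\ep{\varepsilon}
\def\one{{\bf 1}}

\begin{document}

\title{\bf A short proof of the dichotomy between propagation and blocking for a perforated wall}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the bistable equation $u_t=\Delta u+f(u)$ outside a perforated wall of finite thickness in $\R^N$. Berestycki, Hamel and Matano proved that a planar front hitting the wall either propagates or is blocked, with convergence that is uniform with respect to the wall. Their proof rests on a Liouville theorem of Liu, Wang, Wei and Wu.

We give a short direct proof, which uses neither a Liouville theorem nor limits of translated solutions. Its main step is to test the stability of the limit profile $v$ with $\max\{|\nabla v|,h(v)\}$, where $h$ is an explicit function. The proof also shows that the convergence is exponential in both alternatives.
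\end{abstract}

\tableofcontents


\section{Introduction}\label{s:introduction}

This paper deals with the problem
\begin{equation}\label{E}
\left\{
\begin{array}{ll}
u_t=\Delta u +f(u), \ \ &x\in \Omega:=\R^N\setminus K,\\[4pt]
\dfrac{\partial u}{\partial \nu} = 0, \ \ &x\in \partial\Omega,
\end{array}\right.
\end{equation}
where $N\geq2$ and $\nu$ is the outward normal. The function $f\in C^1([0,1])$ is bistable and unbalanced: its zeros are $0$, $1$ and one point $\alpha\in(0,1)$, and
\begin{equation}\label{f}
f'(0)<0,\quad f'(\alpha)>0,\quad f'(1)<0,\quad F(1)>0,\qquad\hbox{where}\ \ F(s):=\int_0^s f(r)\,dr.
\end{equation}
The wall $K$ is closed, its boundary is uniformly smooth, and for some $M>0$,
\begin{equation}\label{K}
K\subset\{x=(x_1,y)\in\R\times\R^{N-1}\mid 0\leq x_1\leq M\},\quad\ \Omega\ \hbox{is connected}.
\end{equation}

In the absence of the wall there is a planar front $\phi(x_1-ct)$ with $c>0$, $\phi'<0$, $\phi(-\infty)=1$, $\phi(0)=\alpha$ and $\phi(+\infty)=0$ (\cite{FM}). Its encounter with the wall is described by the entire solution $\bar u$ of \eqref{E}, constructed in \cite[Theorem 2.1]{BHM1}, such that $0<\bar u<1$ and
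\begin{equation}\label{ubar}
\sup_{x\in\Omega}|\bar u(t,x)-\phi(x_1-ct)|\to0\quad\hbox{as}\ \ t\to-\infty.
\end{equation}
This solution is unique and strictly increasing in $t$ (see Appendix~\ref{s:appendix}). One can therefore define the {\it limit profile}
\begin{equation}\label{vbar}
\bar v(x):=\lim_{t\to+\infty}\bar u(t,x)\in(0,1].
\end{equation}
By parabolic estimates, it is a classical solution of $\Delta\bar v+f(\bar v)=0$ in $\Omega$.

Berestycki, Hamel and Matano \cite[Theorem 2]{BHM2} proved that, as $x_1\to+\infty$, the profile $\bar v$ tends either to $1$ (propagation) or to $0$ (blocking), uniformly in $y$ and in $K$. They argue by contradiction. If the statement failed, translates of limit profiles would converge to a stable solution in $\R^N$ other than $0$ and $1$, and this is ruled out by the Liouville theorem of Liu, Wang, Wei and Wu \cite[Theorem 1.4]{LWWW}.

The difficulty thus lies in \cite{LWWW}, which treats a much wider class of nonlinearities. The proof there starts from the Sternberg--Zumbrun inequality \cite{SZ}. Compactness, unique continuation and the absence of nonconstant one-dimensional stable solutions show that the solution is close to a stable zero of $f$ on every cube where the curvature term is small. A count of the other cubes and a decay estimate away from them are then iterated until the energy has quadratic growth, and a logarithmic cut-off concludes.

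Our aim is to replace this whole chain by a direct computation behind the wall. If $\bar v$ comes close to $1$ at one point far enough from the wall, then the usual sliding argument gives propagation. If it does not, then two differential inequalities give
\[
\int_{B_r}\bar v^{\,2}\leq A\int_{B_{r+1}\setminus B_r}\bar v^{\,2}
\]
for concentric balls behind the wall, with $A$ independent of $r$, and this forces exponential decay.

The results are stated in Section~\ref{s:main} and proved in Section~\ref{s:proof}. The only elliptic estimates that we quote are the maximum principle, the Harnack inequality and standard regularity theory.


\section{Main results}\label{s:main}

\subsection{Dichotomy theorem}

The following is \cite[Theorem 2]{BHM2}, supplemented with a rate of convergence.

\begin{Thm}[Dichotomy]\label{th:dichotomy}
There are constants $C\geq1$ and $\kappa>0$, depending only on $f$ and $N$, such that for every wall satisfying \eqref{K}, exactly one of the following holds:
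\[
\begin{array}{lll}
0\leq 1-\bar v(x)\leq Ce^{-\kappa(x_1-M)} & \hbox{whenever}\ \ x_1>M\ \ & \hbox{\rm (propagation)},\\[4pt]
0<\bar v(x)\leq Ce^{-\kappa(x_1-M)} & \hbox{whenever}\ \ x_1>M & \hbox{\rm (blocking)}.
\end{array}
\]
In particular, $\bar v(x_1,y)$ tends to $1$ or to $0$ as $x_1\to+\infty$, uniformly in $y$ and $K$. For $\ep\in(0,1)$ and $M^\ep:=M+\kappa^{-1}\log(C/\ep)$, we have
\[
\bar v(x_1,y)\in(0,\ep]\cup[1-\ep,1]\quad\hbox{for all}\ \ x_1\geq M^\ep,\ y\in\R^{N-1}.
\]
\end{Thm}

A related dichotomy for funnel-shaped domains is due to Hamel and Zhang \cite{HZ}. For ignition nonlinearities, which vanish near $0$, Sheng \cite{Sh} has recently shown that the uniform dichotomy for walls can fail.

\subsection{Stable solutions in a half-space}

We write $H_a:=\{x\in\R^N\mid x_1>a\}$. The wall plays no role in the proof, which only uses the stability of $\bar v$ in $H_M$.

\begin{Def}
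A solution $v\in C^2(H_a)$ of $\Delta v+f(v)=0$ is stable if
\begin{equation}\label{stable}
\int f'(v)\,\psi^2\leq\int|\nabla\psi|^2
\end{equation}
for every Lipschitz function $\psi$ with compact support in $H_a$.
\end{Def}

\begin{Thm}[Stable solutions]\label{th:stable}
There are constants $C\geq1$ and $\kappa>0$, depending only on $f$ and $N$, such that every stable solution $0\leq v\leq1$ of $\Delta v+f(v)=0$ in $H_0$ satisfies either $1-v\leq Ce^{-\kappa x_1}$ in $H_0$ or $v\leq Ce^{-\kappa x_1}$ in $H_0$.
\end{Thm}

Moving the half-space to the left, we find that $0$ and $1$ are the only stable solutions in $\R^N$ with values in $[0,1]$. The case of \cite{LWWW} needed in \cite{BHM2} is thus a by-product of our proof.

Several ingredients are classical. The subsolution in Lemma~\ref{lem:sliding} goes back to Berestycki and Lions \cite{BL}, and it is slid in the same way in \cite[Section 8.1]{BHM2}. Derivatives of the solution were used as test functions in \cite{CH,M}, and $|\nabla v|$ in \cite{SZ}. The final iteration is Widman's hole-filling \cite{W}. With \cite{LWWW} we share the plan of controlling one region by stability and its complement by the equation. What appears to be new is the test function $\max\{|\nabla v|,h(v)\}$, which allows this plan to be carried out through pointwise inequalities.


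\section{Proof of the dichotomy theorem}\label{s:proof}

\subsection{Reduction to Theorem \ref{th:stable}}

\begin{proof}[Proof of Theorem~\ref{th:dichotomy}]
It suffices to check that $\bar v$ is stable in $H_M$, and to apply Theorem~\ref{th:stable} to $\bar v(x_1+M,y)$. For fixed $t$, the function $z:=\bar v-\bar u(t,\cdot)$ is positive and satisfies
\[
\Delta z+q_tz=-\bar u_t\leq0,\qquad q_t:=\int_0^1f'\big(\bar u(t,\cdot)+sz\big)\,ds.
\]
Multiplying by $\psi^2/z$ and integrating by parts, we obtain
\[
\int q_t\,\psi^2\leq\int\Big(2\psi\,\frac{\nabla\psi\cdot\nabla z}{z}-\psi^2\,\frac{|\nabla z|^2}{z^2}\Big)\leq\int|\nabla\psi|^2.
\]
As $t\to+\infty$, $q_t$ converges boundedly to $f'(\bar v)$, and \eqref{stable} follows.
\end{proof}

From now on, $v$ is as in Theorem~\ref{th:stable}. All constants depend only on $f$ and $N$, and $C$ may change from line to line. By the strong maximum principle, we may assume that $0<v<1$.

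Both $w=v$ and $w=1-v$ are positive and satisfy $|\Delta w|\leq\|f'\|_\infty w$. For $x\in H_1$, the interior gradient estimate and the Harnack inequality \cite[Theorems 3.9 and 8.20]{GT} give $|\nabla w(x)|\leq C\sup_{B_{1/4}(x)}w\leq Cw(x)$. Hence there is a constant $\Lambda$ such that
\begin{equation}\label{harnack}
|\nabla\log v|\leq\Lambda\quad\hbox{and}\quad|\nabla\log(1-v)|\leq\Lambda\quad\hbox{in}\ \ H_1.
\end{equation}

\subsection{Solutions that come close to 1}

\begin{Lemma}\label{lem:sliding}
There are constants $m\in(\alpha,1)$, $R>1$ and $\beta, C>0$ such that, if $v(P)>m$ for some $P\in H_R$, then $1-v\leq Ce^{-\beta x_1}$ in $H_0$.
\end{Lemma}

\begin{proof}
Extend $f$ by $0$ outside $[0,1]$, and minimize $\int_{B_\rho}\big(\frac12|\nabla w|^2-F(w)\big)$ over $H^1_0(B_\rho)$. The energy of $\min\{1,\rho-|x|\}$ is at most $-F(1)|B_{\rho-1}|+C\rho^{N-1}$, so we can fix $\rho$ for which the minimum is negative. By truncation, there is a minimizer $\Psi$ with $0\leq\Psi\leq1$. It solves $\Delta\Psi+f(\Psi)=0$ in $B_\rho$ and vanishes on $\partial B_\rho$. Its maximum $\theta$ is less than $1$ by the strong maximum principle, and is greater than $\alpha$ because $F\leq0$ on $[0,\alpha]$. We set
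\[
R:=\rho+1,\qquad m:=1-(1-\theta)e^{-\Lambda\rho}.
\]

Let $Z$ be the set of points $Q\in H_R$ such that $\Psi(\cdot-Q)<v$ on $\overline{B_\rho(Q)}$. If $v(P)>m$ with $P\in H_R$, then \eqref{harnack} gives $1-v<1-\theta$ on $\overline{B_\rho(P)}$, so that $P\in Z$. The set $Z$ is open. It is also closed in $H_R$ by the strong maximum principle, since $v>0=\Psi(\cdot-Q)$ on $\partial B_\rho(Q)$. Thus $Z=H_R$, and $v>\theta$ in $H_a$, where $a:=R+\rho$.

Choose $\beta>0$ with $f(s)\geq\beta^2(1-s)$ on $[\theta,1]$. Then $\Delta(1-v)\geq\beta^2(1-v)$ in $H_a$. For every $\delta>0$, the maximum principle yields
\[
1-v\leq e^{-\beta(x_1-a)}+\delta\sum_{i=1}^N\cosh(\beta x_i)\quad\hbox{in}\ \ H_a,
\]
because the right-hand side solves $\Delta w=\beta^2w$, exceeds $1$ on $\partial H_a$ and tends to infinity with $|x|$. Letting $\delta\to0$ gives $1-v\leq e^{-\beta(x_1-a)}$ in $H_a$. This bound is trivial for $x_1\leq a$.
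\end{proof}

\subsection{Solutions that stay away from 1}

Let $m$ and $R$ be as in Lemma~\ref{lem:sliding}. We need two functions of one variable. The first will be used where $|\nabla v|$ is small, and the second where it is not.

\begin{Lemma}\label{lem:hW}
For suitable positive constants $\ep$, $k$, $\lambda$ and $\gamma$, the $C^2$ functions
\[
h(s):=\ep s^2e^{-kF(s)},\qquad W(s):=\int_0^s(e^{\lambda r}-1)\,dr
\]
satisfy, for all $s\in[0,m]$,
\begin{align}
f'h-fh'-h^2|h''|&\geq\gamma h,\label{h}\\
h^2W''-fW'&\geq\gamma s^2.\label{W}
\end{align}
\end{Lemma}

\begin{proof}
We use twice the following fact. If $p$ and $q\geq0$ are continuous on $[0,m]$, and $p>0$ at the zeros of $q$, then $p+kq$ has a positive minimum for all large $k$. (Indeed, $q$ is bounded away from $0$ on the compact set $\{p\leq0\}$.)

First, we compute
\[
f'h-fh'=\Big(f'-\frac{2f}{s}+kf^2\Big)h.
\]
The zeros of $f^2$ in $[0,m]$ are $0$ and $\alpha$. At these points the continuous function $f'-2f/s$ takes the positive values $-f'(0)$ and $f'(\alpha)$. So we can fix $k$ and $\gamma$, independent of $\ep$, such that $f'h-fh'\geq2\gamma h$. We then fix $\ep$ so small that $h|h''|\leq\gamma$. This gives \eqref{h}.

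Next, $h^2/s$ vanishes only at $0$, where $-f/s$ takes the value $-f'(0)>0$. Decreasing $\gamma$ if necessary, we can thus fix $\lambda\geq1$ such that $\lambda h^2-f\geq\gamma s$. Since $W''\geq\lambda W'$ and $W'\geq s$, we get $h^2W''-fW'\geq(\lambda h^2-f)W'\geq\gamma s^2$.
\end{proof}

Let $L:=\Delta+f'(v)$. We recall two forms of Kato's inequality \cite{Ka}, both understood in the weak sense. The first is
\begin{equation}\label{kato1}
L|\nabla v|\geq0.
\end{equation}
Indeed, $v\in W^{3,p}_{loc}$ for all finite $p$, and $L\partial_iv=0$. By convexity, $w_\delta:=(|\nabla v|^2+\delta^2)^{1/2}$ satisfies $\Delta w_\delta\geq-f'(v)|\nabla v|^2/w_\delta$, and we let $\delta\to0$. The second is that, for $w$ locally Lipschitz and $g$ locally bounded,
\begin{equation}\label{kato2}
Lw\geq g\quad\Longrightarrow\quad Lw^+\geq g\,\one_{\{w>0\}}.
\end{equation}
To see this, test $Lw\geq g$ with $\zeta\min\{w^+/\delta,1\}$, where $\zeta\geq0$ is a test function, discard the term containing $\zeta|\nabla w|^2$, which has the favorable sign, and let $\delta\to0$.

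We now come to the main estimate.

\begin{Prop}\label{prop:key}
If $v\leq m$ in $H_R$, then for every $\eta\in C^\infty_c(H_R)$,
\begin{equation}\label{key}
\int v^2\eta^2\leq C\int v^2\big(|\nabla\eta|^2+|\Delta(\eta^2)|\big).
\end{equation}
\end{Prop}

\begin{proof}
We work in $H_R$ and set
\[
\xi:=\max\{|\nabla v|,h(v)\},\qquad G:=\{x\in H_R\mid|\nabla v|\leq h(v)\}.
\]
The function $\xi$ is locally Lipschitz, and $\xi\leq Cv$ by \eqref{harnack}.

\vskip 0.2cm
\noindent{\bf 1. Stability controls the set $G$.} By the equation and \eqref{h},
\[
L\big(h(v)\big)=h''(v)|\nabla v|^2+(f'h-fh')(v)\geq\gamma h(v)\quad\hbox{on}\ \ G.
\]
By \eqref{kato1}, the function $w:=|\nabla v|-h(v)$ satisfies $Lw\geq-L(h(v))$. Since $\xi=h(v)+w^+$ and $G=\{w\leq0\}$, \eqref{kato2} gives
\[
L\xi\geq\one_G\,L\big(h(v)\big)\geq\gamma\,\xi\,\one_G.
\]
We test this inequality with $\xi\eta^2$, and use the identity $\nabla\xi\cdot\nabla(\xi\eta^2)=|\nabla(\xi\eta)|^2-\xi^2|\nabla\eta|^2$:
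\[
\gamma\int_G\xi^2\eta^2\leq\int\xi^2|\nabla\eta|^2-\int\Big(|\nabla(\xi\eta)|^2-f'(v)(\xi\eta)^2\Big).
\]
The last integral is nonnegative by \eqref{stable}. Therefore
\begin{equation}\label{onG}
\int_G h(v)^2\eta^2\leq C\int v^2|\nabla\eta|^2.
\end{equation}

\vskip 0.2cm
\noindent{\bf 2. The equation controls the rest.} We have $|\nabla v|^2\geq h(v)^2-h(v)^2\one_G$ and $0\leq W''\leq C$. Hence, by \eqref{W},
\[
\Delta\big(W(v)\big)=W''(v)|\nabla v|^2-f(v)W'(v)\geq\gamma v^2-Ch(v)^2\,\one_G.
\]
Multiplying by $\eta^2$ and integrating by parts, we get
\[
\gamma\int v^2\eta^2\leq\int W(v)\,\Delta(\eta^2)+C\int_Gh(v)^2\eta^2.
\]
Since $0\leq W(v)\leq Cv^2$, this and \eqref{onG} prove \eqref{key}.
\end{proof}

\subsection{Proof of Theorem \ref{th:stable}}

\begin{proof}
By Lemma~\ref{lem:sliding}, we may assume that $v\leq m$ in $H_R$. Let $P\in H_{R+1}$, let $n\geq1$ be the largest integer less than $P_1-R$, and set $I_j:=\int_{B_j(P)}v^2$ for $1\leq j\leq n$. Fix a smooth function $\chi$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For $1\leq j<n$, the estimate \eqref{key} with $\eta(x)=\chi(|x-P|-j)$ gives
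\[
I_j\leq A\,(I_{j+1}-I_j),
\]
where $A$ depends only on $f$ and $N$. In other words, $I_j\leq\mu I_{j+1}$ with $\mu:=A/(A+1)<1$. Since $v\geq e^{-\Lambda}v(P)$ on $B_1(P)$ by \eqref{harnack}, and $v\leq1$, it follows that
\[
e^{-2\Lambda}v(P)^2\,|B_1|\leq I_1\leq\mu^{n-1}I_n\leq\mu^{n-1}n^N|B_1|.
\]
As $n\geq P_1-R-1$, we conclude that $v(P)\leq Ce^{-\kappa P_1}$ with $\kappa:=\min\{\beta,\frac14\log(1/\mu)\}$. For $0<P_1\leq R+1$ the same bound holds after enlarging $C$. This proves Theorem~\ref{th:stable}, and with it Theorem~\ref{th:dichotomy}.
\end{proof}


\appendix

\section{Appendix: monotonicity and uniqueness of $\bar u$}\label{s:appendix}

The definition \eqref{vbar} presupposes that $\bar u$ is increasing in $t$. The proof of this fact in \cite{BHM1} has a gap, which is filled in \cite[Section 5.2]{BHM2}. For completeness we include that argument in condensed form.

Let $u$ and $\tilde u$ be entire solutions of \eqref{E} with values in $(0,1)$ that satisfy \eqref{ubar}. Fix $\tau>0$ and set $w(t,x):=u(t,x)-\tilde u(t+\tau,x)$. Choose $\delta,\sigma>0$ such that $f'\leq-\sigma$ on $[0,\delta]$ and on $[1-\delta,1]$. By \eqref{ubar} and the properties of $\phi$, there are $\ell>0$ and $T\in\R$ such that the following holds for $t\leq T$. Where $|x_1-ct|\leq\ell$, we have $w<0$. Elsewhere, $u(t,x)$ and $\tilde u(t+\tau,x)$ both lie in $[0,\delta]$ or both lie in $[1-\delta,1]$.

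Thus, for $t\leq T$, we have $w_t\leq\Delta w-\sigma w$ wherever $w>0$. Since $w\leq1$ and $\partial_\nu w=0$, the maximum principle gives $w(t,\cdot)\leq e^{-\sigma(t-s)}$ for $s\leq t\leq T$. Letting $s\to-\infty$, we get $w\leq0$ for $t\leq T$. The comparison principle and the strong maximum principle then give $w<0$ for all $t$. The choice $u=\tilde u=\bar u$ shows that $\bar u$ is strictly increasing in $t$. Letting $\tau\to0$ and exchanging $u$ and $\tilde u$ shows that it is unique.


\end{document}
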